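\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\wlfs}{\mathrm{wlfs}}
\newcommand{\lnfs}{\mathrm{lnfs}}
\newcommand{\reach}{\mathrm{reach}}

\title{Parameter-free Homology Inference and Sparsification\\ without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Dong and Wang showed that the homology of a smooth closed manifold of known dimension can be computed, with no distance threshold supplied, from a sample that is dense enough relative to the local feature size. We remove the smoothness assumption and weaken the sampling condition. For $0<\mu\le1$ we use a local version $\tau_\mu$ of the $\mu$-reach. It equals the local feature size for $\mu=1$, and for smaller $\mu$ it can stay positive at edges and corners. The homology of a closed \emph{topological} manifold in $\R^k$ can be computed from its dimension and any sample that is $c\mu$-dense relative to $\tau_\mu$, where $c$ is an absolute constant. The order $\mu$ is optimal: for $\mu\le\frac12$, two smooth manifolds with different Betti numbers can share an $8\mu$-dense sample. In particular, no constant density relative to the weak local feature size suffices. A sample of density $c'\mu^3$ can also be sparsified in proportion to the distance to the $\mu$-medial axis.
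\end{abstract}

\section{Introduction}

To infer homology from a point sample one builds a complex on the points, and this requires a scale. If the sample adapts to the geometry, the right scale changes from place to place and has to be found from the data. Dey, Dong and Wang~\cite[Theorem~3.10]{DDW} did this for a smooth closed manifold $X\subset\R^k$ of known dimension $s$. Their algorithm computes the Betti numbers from any sample that is $\eps$-dense relative to the local feature size $\lfs$ of Amenta and Bern~\cite{AB}. It estimates normal spaces, and through this step the admissible $\eps$ depends on $s$.

The function $\lfs$ can be far smaller than any topological feature. It vanishes on the edges of a cube, so the surface of a cube has no finite sample of this kind. If the edges are rounded slightly, the samples exist but are very large. One would like to replace $\lfs$ by the weak local feature size $\wlfs$, the distance to the critical points of the distance function. We show that this is impossible, and that one can come arbitrarily close to it in the following sense.

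The $\mu$-medial axis of Chazal, Cohen-Steiner and Lieutier~\cite{CCL} shrinks from the medial axis to the critical set as $\mu$ goes from $1$ to $0$. From it we define a feature size $\tau_\mu$, which is at least the $\mu$-reach everywhere and equals $\lfs$ for $\mu=1$. Our results hold in every dimension and codimension.
\begin{itemize}
\item For each fixed $\mu$, the homology of a closed topological $s$-manifold can be computed from $s$ and any sample that is $2^{-15}\mu$-dense relative to $\tau_\mu$ (Theorem~\ref{thm:main}). The case $\mu=1$ is the inference theorem of~\cite{DDW} with a threshold independent of $s$ and $k$.
\item For $\mu\le\frac12$, no algorithm can do this at density $8\mu$ (Theorem~\ref{thm:lower}).
\item At density $2^{-19}\mu^3$ the sample can be sparsified in proportion to the distance to the $\mu$-medial axis. The guarantee in~\cite{DDW} is in terms of the smaller quantity $\lfs$.
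\end{itemize}
The number $\mu$ measures how sharp a corner may be and carries no information about scale. It too can be chosen from the data. The resulting algorithm is correct on all sufficiently dense samples of every closed manifold that has positive $\mu$-reach for some $\mu$ (Theorem~\ref{thm:free}). No algorithm has this property on all manifolds of positive weak feature size (Proposition~\ref{prop:wfs}).

Earlier inference results for non-smooth sets~\cite{CCL,CO,ALS,Kim} assume that suitable radii are given. Cavanna and Sheehy~\cite{CS} allow adaptive samples of compact sets, but need a sample of the set that defines the feature size. Di Rocco et al.~\cite{DiR} compute feature sizes from the equations of an algebraic manifold. Divol~\cite{Divol} selects a global scale from the data, for nearly uniform random samples of a $C^2$ manifold. Curves with corners can be reconstructed without a scale through travelling salesman tours~\cite{Giesen}, a method specific to dimension one.

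Our algorithm replaces normal estimation by a topological test. Around each sample point it finds the smallest scale at which nearby samples carry a persistent relative $s$-cycle. When pushed onto $X$, such a cycle must cover a whole neighborhood of the point, which shows that the sample has no large hole there. Persistent local homology was studied in~\cite{BCEHM,SW} and used for dimension detection in~\cite{DFW}. The principle that a fundamental class forces a covering is used globally in~\cite{AFMM}. Our contribution is to make it a local certificate of sampling density. Once the density is known, we follow the lean set and interleaving strategy of~\cite{DDW,CO}.

\section{Density estimation and sparsification}

Throughout, $X\subset\R^k$ is a closed topological manifold of dimension $s\ge1$: compact, without boundary, and possibly disconnected. The sample $P\subset X$ has $n$ points. We write $B(y,t)$ for an open ball, $\bar B(y,t)$ for its closure, $d_A$ for the distance to a set $A$, and $A^t=\bigcup_{a\in A}B(a,t)$. Homology has $\mathbb Z_2$ coefficients unless stated otherwise.

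\paragraph{Distance function, feature sizes, and samples.}
For $y\notin X$, let $\Pi(y)$ be the set of points of $X$ nearest to $y$, and let $c(y)$ be the point of the convex hull of $\Pi(y)$ nearest to $y$. The generalized gradient of $d_X$ is $\nabla(y)=(y-c(y))/d_X(y)$; see~\cite{CCL}. It satisfies
\begin{equation}\label{eq:grad}
|\nabla(y)|=\max_{|u|\le1}\ \min_{x\in\Pi(y)}\frac{\langle u,y-x\rangle}{d_X(y)},
\end{equation}
and the inner minimum is the one-sided derivative of $d_X$ at $y$ along $u$. A point is \emph{critical} if $\nabla(y)=0$. The distance to the critical set is $\wlfs$, and its infimum on $X$ is the \emph{weak feature size}. The \emph{$\mu$-medial axis} is $M_\mu=\{y\notin X:|\nabla(y)|<\mu\}$, and $\reach_\mu(X)$ is the infimum of $d_X$ on $M_\mu$.

\begin{definition}
For $0<\mu\le1$ and $y\in\R^k$, let
\[
\lfs_\mu(y)=d_{M_\mu}(y),\qquad
\tau_\mu(y)=\inf_{m\in M_\mu}\max\{d_X(m),\ \mu|y-m|\}.
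\]
The set $P$ is \emph{$\eps$-dense} with respect to a function $f$ if $d_P\le\eps f$ on $X$. It is \emph{$\eps$-sparse} if $|p-q|\ge\eps f(p)$ for all distinct $p,q\in P$.
\end{definition}

The function $\tau_\mu$ is $\mu$-Lipschitz. On $X$ we have $\tau_1=\lfs_1=\lfs$ and
\begin{equation}\label{eq:compare}
\max\{\reach_\mu(X),\ \mu\,\lfs_\mu\}\le\tau_\mu\le\lfs_\mu\le\wlfs .
\end{equation}
When $\mu$ is fixed we write $\tau=\tau_\mu$ and $\Lambda=2/\mu\ge2$.

We assume that $\tau>0$ on $X$. This is automatic if a finite $P$ is $\eps$-dense with respect to $\tau$ for some $\eps<1$. Indeed, $\tau(x)=0$ would force $x\in P$, and then $d_P(x')=|x-x'|>\eps\tau(x')$ for nearby points $x'\ne x$ of $X$.

The next lemma is a local form of the deformation retraction known for sets of positive $\mu$-reach~\cite{Kim}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:flow}
Let $T=\{y:d_X(y)<\tau(y)/2\}$. There is a homotopy $F_t:T\to\R^k$, $0\le t\le1$, such that $F_0(y)=y$,
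\[
d_X(F_t(y))=(1-t)\,d_X(y),\qquad |F_t(y)-F_{t'}(y)|\le\Lambda|t-t'|\,d_X(y).
\]
In particular $\rho=F_1$ is a retraction of $T$ onto $X$.
\end{lemma}

It follows that $M_\mu\ne\emptyset$, since otherwise $\R^k$ would retract onto $X$ although $\HH_s(X)\ne0$. So $\tau$ is finite. Applying $\rho$ to a line segment gives the following.

\begin{itemize}
\item[(P)] If $x,x'\in X$ and $\ell=|x-x'|\le\tau(x)/4$, then a path in $X$ joins $x$ to $x'$ and stays within distance $\ell+\Lambda\ell/2\le\Lambda\ell$ of each endpoint.
\end{itemize}

Besides the fundamental class of $X$, we use two standard facts about an $s$-manifold $U$ without boundary~\cite[Section~VI.7]{Bredon}.
\begin{itemize}
\item[(M1)] Let $z$ be a singular $s$-chain in $U$. For $x$ outside the support of $\partial z$, the class of $z$ in $\HH_s(U,U\setminus x)\cong\mathbb Z_2$ is locally constant in $x$. It is zero outside the support of $z$.
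\item[(M2)] If $C\subset U$ is closed, a nonzero class in $\HH_s(U,U\setminus C)$ has nonzero image in $\HH_s(U,U\setminus x)$ for some $x\in C$.
\end{itemize}

\subsection{Local test}

Fix $p\in P$ and $h>0$. Put $\sigma=3\Lambda h$ and $L=\Lambda\sigma$, so that $h\le\sigma/6$ and $\sigma\le L/2$. We use three sets of samples.
\begin{itemize}
\item $N$ is a maximal subset of $P\cap B(p,11L)$ that contains $p$ and has pairwise distances at least $h$. It is chosen greedily in a fixed order.
\item $O=N\setminus B(p,9L)$ is its outer part.
\item $A$ is the set of points reachable from $p$ within $N\cap B(p,2L)$ by steps of length less than $3\sigma$.
\end{itemize}

\begin{definition}
The pair $(p,h)$ \emph{passes} if the inclusion-induced map
\begin{equation}\label{eq:test}
\HH_s(N^{2h},O^{2h})\longrightarrow\HH_s\bigl(N^{\sigma},(N\setminus A)^{\sigma}\bigr)
\end{equation}
is nonzero. Let $\sigma(p)=3\Lambda h$ for the least passing $h\in\{|p-q|:q\in P,\ q\ne p\}$, and let $\sigma(p)=\infty$ if there is none. For $0<\eta\le1$ define
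\[
r_\eta(y)=\max_{p\in P}\Bigl(2\sigma(p)-\frac{\eta\mu}{512}\,|y-p|\Bigr).
\]
\end{definition}

The function $r_\eta$ is computed without knowledge of $X$. Our main technical result places it between the unknown sample spacing and the unknown feature size.

\begin{theorem}\label{thm:density}
If $P$ is $2^{-15}\eta\mu$-dense with respect to $\tau$, then $r_\eta$ is $(\eta\mu/512)$-Lipschitz,
\[
d_P<r_\eta\ \text{ on }X,\qquad\text{and}\qquad r_\eta\le\eta\tau/512\ \text{ on }\R^k .
\]
\end{theorem}

The theorem is the conjunction of Propositions~\ref{prop:small} and~\ref{prop:cover}. We first analyze a single test. If $\sigma\le\tau(p)/1024$, then $\tau\ge\tau(p)-24\sigma\ge1000\sigma$ on $B(p,12L)$. Hence $N^\sigma\subset T$, and (P) applies to every step of length at most $3\sigma$ starting in that ball.

\begin{proposition}\label{prop:sound}
Suppose that $\sigma\le\tau(p)/1024$ and that $(p,h)$ passes. Then $d_P<\sigma$ on the component $W$ of $X\cap B(p,8L)$ containing $p$.
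\end{proposition}
\begin{proof}
The set $U=X\cap N^\sigma$ is open in $X$. Its subset $C=U\setminus(N\setminus A)^\sigma$ is closed in $U$ and lies in $A^\sigma$. Each point of $C$ is therefore reached from $p$ by steps of length less than $3\sigma$, all starting in $X\cap B(p,2L)$. By (P) it is joined to $p$ in $X\cap B(p,5L)$. So $C\subset W$.

If $q\in N$ and $y\in B(q,2h)$, then $|\rho(y)-q|<2h+2\Lambda h\le\sigma$. The segment from $y$ to $\rho(y)$ thus lies in $B(q,\sigma)$. By the straight-line homotopy, the map~\eqref{eq:test} factors as
\[
\HH_s(N^{2h},O^{2h})\xrightarrow{\rho_*}\HH_s(U,X\cap O^\sigma)\to\HH_s(U,U\setminus C)\to\HH_s\bigl(N^\sigma,(N\setminus A)^\sigma\bigr).
\]
Hence some $s$-chain $z$ in $U$, with boundary in $O^\sigma$, is nonzero in $\HH_s(U,U\setminus C)$. By (M2) and excision, $z$ is nonzero in $\HH_s(X,X\setminus x)$ for some $x\in C\subset W$. The connected set $W$ misses $O^\sigma$. By (M1), $z$ is nonzero at every point of $W$. So $W$ lies in the support of $z$, and hence in $N^\sigma$.
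\end{proof}

\begin{proposition}\label{prop:complete}
Suppose that $\sigma\le\tau(p)/1024$ and that $d_P<h$ on $V=X\cap B(p,10L)$. Then $(p,h)$ passes.
\end{proposition}
\begin{proof}
The maximality of $N$ gives $V\subset N^{2h}$. The compact set $K=X\cap\bar B(p,9L+2h)$ lies in $V$, and $V\setminus K\subset O^{2h}$.

We claim that $\rho$ maps $(N\setminus A)^\sigma$ into $X\setminus p$. Suppose that $q\in N$, $y\in B(q,\sigma)$ and $\rho(y)=p$. The path $t\mapsto F_t(y)$ lies in $B(p,L)$, so $q\in B(p,2L)$. Each point of the path is within $\sigma$ of a point of $V$. It is therefore within $\sigma+2h\le4\sigma/3$ of a point of $N$, which lies in $B(p,2L)$. Thus the open balls of radius $3\sigma/2$ around $N\cap B(p,2L)$ cover the path. Those centered in $A$ are disjoint from the others. The path is connected and runs from the ball around $q$ to $p$, so $q\in A$. This proves the claim.

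We can now form the composition
\[
\HH_s(V,V\setminus K)\to\HH_s(N^{2h},O^{2h})\to\HH_s\bigl(N^\sigma,(N\setminus A)^\sigma\bigr)\xrightarrow{\rho_*}\HH_s(X,X\setminus p).
\]
It is induced by inclusion, because $\rho$ fixes $X$. By excision the fundamental class of $X$ gives an element of the first group, and its image in the last group is nonzero. So the middle map is nonzero.
\end{proof}

\begin{proposition}\label{prop:small}
If $P$ is $\eps$-dense with respect to $\tau$ for $\eps=2^{-15}\eta\mu$, then $\sigma(p)\le\eta\tau(p)/1024$ for all $p\in P$.
\end{proposition}
\begin{proof}
Let $h_0=\frac32\eps\tau(p)$. On $X\cap B(p,\tau(p)/(4\mu))$ we have $\tau\le\frac54\tau(p)$, and so $d_P<h_0$.

The component of $X$ through $p$ is not contained in $B(p,2h_0)$. Otherwise $\rho$ would retract this ball onto a closed $s$-manifold. So some point of $X$ is at distance exactly $2h_0$ from $p$, and some $q\in P$ has $h=|p-q|\in(h_0,3h_0)$. For this $h$,
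\[
\sigma=\frac{6h}{\mu}<27\cdot2^{-15}\eta\tau(p)<\frac{\eta\tau(p)}{1024},
\qquad 10L=\frac{20\sigma}{\mu}<\frac{\tau(p)}{4\mu}.
\]
By Proposition~\ref{prop:complete}, $(p,h)$ passes.
\end{proof}

It remains to exclude a large hole in the sample that lies outside all the certified neighborhoods.

\begin{proposition}\label{prop:cover}
Suppose that $P$ is $\frac14$-dense with respect to $\tau$ and that $\sigma(p)\le\eta\tau(p)/1024$ for all $p\in P$. Then the conclusions of Theorem~\ref{thm:density} hold.
\end{proposition}
\begin{proof}
The Lipschitz bound is clear. The upper bound follows from $\tau(p)-\mu|y-p|\le\tau(y)$. On $P$ we have $r_\eta>0=d_P$.

Say that $q\in P$ \emph{serves} $x\in X\setminus P$ if $d_P(x)<\sigma(q)$ and a path in $X\cap\bar B(q,4\Lambda d_P(x))$ joins $x$ to $q$. We show that every $x$ is served. We use induction on the least $j\ge0$ for which $D=d_P(x)<2^j\min_p\sigma(p)$. Let $\gamma$ be the path given by (P) from $x$ to a nearest sample. If $j=0$, that sample serves $x$.

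If $j>0$, choose $x'$ on $\gamma$ with $d_P(x')=D/2$. By induction some $q$ serves $x'$. Thus $D<2\sigma(q)$, and $x'$ is joined to $q$ within distance $2\Lambda D$ of $q$. The path $\gamma$ stays within $2\Lambda D$ of $x'$. So $x$ is joined to $q$ within distance $4\Lambda D<8\Lambda\sigma(q)$ of $q$. Proposition~\ref{prop:sound}, applied at $q$, gives $d_P(x)<\sigma(q)$. Hence $q$ serves $x$.

Finally, if $q$ serves $x$, then $|x-q|\le8\sigma(q)/\mu$, and so $r_\eta(x)\ge2\sigma(q)-\sigma(q)/64>d_P(x)$.
\end{proof}

\subsection{Lean set}

The lean set of~\cite{DDW} consists of midpoints of pairs of samples, selected using normal spaces. We use barycenters of larger tuples and select them by distances alone. The criterion is in the spirit of the convexity defects of Attali, Lieutier and Salinas~\cite{ALS}.

For the rest of this section, $P$ is $2^{-19}\mu^3$-dense with respect to $\tau_\mu$. Put
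\[
\nu=\mu^2/128,\qquad J=\lceil\nu^{-2}\rceil,\qquad\eta=\mu^2/16 .
\]
Theorem~\ref{thm:density} applies with this $\eta$. For distinct $p,q\in P$ at distance $\ell$, fix a maximal subset $N_{pq}$ of $P\cap\bar B(p,\ell)$ with pairwise distances at least $\nu\ell/3$. For a tuple $(p_1,\dots,p_J)$ with barycenter $v$, define $R\ge0$ by $R^2=\frac1J\sum_i|p_i-v|^2$. Then for every $y$,
\begin{equation}\label{eq:var}
\frac1J\sum_i|y-p_i|^2=|y-v|^2+R^2 .
\end{equation}

\begin{definition}
A $J$-tuple from one of the sets $N_{pq}$, with repetitions allowed, is \emph{good} if $R>0$ and $d_P(v)-r_\eta(v)\ge(1-\mu^2/10)R$. The \emph{lean set} consists of the barycenters of the good tuples, and $\lnfs$ is the distance to it.
\end{definition}

The next theorem is the analogue of~\cite[Theorem~2.5]{DDW}, with $\lfs_\mu$ in place of $\lfs$ as the lower bound.

\begin{theorem}\label{thm:lean}
On $X$ we have $\frac12\lfs_\mu\le\lnfs\le2\,\lfs_\nu\le2\,\wlfs$.
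\end{theorem}
\begin{proof}
\emph{Lower bound.} Consider a good tuple, and let $x_0$ be a point of $X$ nearest to $v$. Then $|x_0-v|\le R$, and Theorem~\ref{thm:density} gives
\[
d_X(v)\ge d_P(v)-d_P(x_0)\ge d_P(v)-r_\eta(v)-\frac{\eta\mu}{512}R\ge\Bigl(1-\frac{\mu^2}5\Bigr)R\ge\frac45R .
\]
So $\bar B(v,\mu R/2)$ misses $X$. Suppose that it also misses $M_\mu$. By~\eqref{eq:grad}, the function $d_X(y)-\frac34\mu|y-v|$ has no local maximum in its interior. At a maximum point $y$ on the boundary,
\[
d_X(y)\ge d_X(v)+\tfrac38\mu^2R>(1+\mu^2/8)R .
\]
But~\eqref{eq:var} gives $d_X(y)^2\le(1+\mu^2/4)R^2$, a contradiction. So the ball meets $M_\mu$. For each $x\in X$ we get $\lfs_\mu(x)\le|x-v|+R/2\le2|x-v|$.

\emph{Upper bound.} Let $m\in M_\nu$ and $D=d_X(m)$, so that $|c(m)-m|<\nu D$. We use Maurey's sampling argument. The point $c(m)$ is the mean of a distribution on $\Pi(m)$ with variance at most $D^2$. The average of $J$ independent draws has variance at most $\nu^2D^2$. Hence there are $x_1,\dots,x_J\in\Pi(m)$ whose barycenter is within $2\nu D$ of $m$.

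Since $m\in M_\mu$, we have $\tau_\mu\le D$ on $\bar B(m,D)$. So there are samples $p_i'$ with $|p_i'-x_i|\le\nu D$. They are not all equal, because their barycenter is within $3\nu D<D$ of $m$. Let $p=p_1'$ and let $q$ be the $p_i'$ farthest from $p$. Then $|p-q|\le3D$, so there are $p_i\in N_{pq}$ with $|p_i-x_i|\le2\nu D$.

This tuple has $|v-m|\le4\nu D$. Thus $v\notin X$ and $R>0$. By~\eqref{eq:var} with $y=m$ we have $R\le(1+2\nu)D$. Also $r_\eta(v)\le\eta D/512\le\nu D$. Therefore
\[
d_P(v)-r_\eta(v)\ge(1-5\nu)D\ge(1-7\nu)R\ge(1-\mu^2/10)R,
\]
and the tuple is good. For $x\in X$ we obtain $\lnfs(x)\le|x-m|+4\nu D\le2|x-m|$. Now take the infimum over $m$.
\end{proof}

\subsection{Computations for sparsification}\label{sec:comp}

Let $g=2^{-17}\mu^2\,\lnfs$. We decimate greedily as in~\cite{DDW}. While points of $P$ remain, move a remaining point $q$ with the largest value of $g$ into $Q$, and discard all remaining points within distance $g(q)/4$ of it.

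\begin{proposition}\label{prop:sparse}
Distinct $q,q'\in Q$ satisfy $|q-q'|\ge g(q)/4\ge2^{-20}\mu^2\lfs_\mu(q)$. The function $g$ is $(\nu/512)$-Lipschitz, and on $X$ we have $g>0$ and $d_Q\le g\le\tau_\nu/512$.
\end{proposition}
\begin{proof}
The first claim follows from the order of processing and Theorem~\ref{thm:lean}. Since $g=\nu\,\lnfs/1024$, the Lipschitz bound holds. Theorem~\ref{thm:lean} and~\eqref{eq:compare} give $0<g\le\nu\,\lfs_\nu/512\le\tau_\nu/512$ and $d_P\le2^{-19}\mu^3\lfs_\mu\le g/2$ on $X$. So each $x\in X$ has some $q\in Q$ with
\[
|x-q|\le\tfrac12g(x)+\tfrac14g(q)\le\tfrac34g(x)+\tfrac14|x-q| ,
\]
that is, $|x-q|\le g(x)$.
\end{proof}

We count arithmetic operations. The nerve lemma for finite families of open balls is natural under adding and enlarging balls, and it holds for pairs~\cite{CO,BKRR}. So~\eqref{eq:test} is computed by linear algebra on the $(s+1)$-skeleta of \v Cech complexes. After the pairwise distances are found in $O(kn^2)$ time, all the values $\sigma(p)$ take $n^{O(s)}$ time. The lean set and $Q$ take a further $n^{O(J)}$ time.

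If $k$ and $\mu$ are fixed, the sets $N$ and $N_{pq}$ have bounded size by a packing argument. There are then $O(n^2)$ tests and tuples, each costing $O(n)$. So $Q$ and $g|_Q$ are found in $O(n^3)$ time.

\section{Homology inference}

\subsection{Interleaving and inference}

In this subsection $Q\subset X$ is any finite set, and $g:\R^k\to\R$ is any function such that
\begin{equation}\label{eq:g}
g\text{ is }(\mu/512)\text{-Lipschitz},\qquad g>0\ \text{ and }\ d_Q\le g\le\tau_\mu/512\ \text{ on }X .
\end{equation}
Define the scaled offsets and unions of balls
\[
X_t=\{y:d_X(y)<t\,g(y)\},\qquad U_t=\bigcup_{q\in Q}B(q,t\,g(q)).
\]

\begin{proposition}\label{prop:inter}
For $0<t\le64$, the offset $X_t$ deformation retracts onto $X$. For $2\le t\le32$ we have $X\subset U_t\subset X_{2t}$ and $X_t\subset U_{2t}$.
\end{proposition}
\begin{proof}
Let $y\in X_t$, let $x$ be a nearest point of $X$, and put $D=|x-y|$. For $t\le64$ the function $tg$ is $(\mu/8)$-Lipschitz, so $D<\tau(x)/8+D/8$. Hence $\tau(y)\ge\tau(x)-D>6D$, and $y\in T$. Moreover, for $0\le u\le1$,
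\[
d_X(F_u(y))=(1-u)D<t\,g(y)-uD\le t\,g(F_u(y)).
\]
So the homotopy of Lemma~\ref{lem:flow} stays in $X_t$.

Now let $2\le t\le32$, and let $q\in Q$ be nearest to $x$. Then $|x-q|\le g(x)<2g(q)$, which shows $X\subset U_t$. Also $g(x)\le\frac{17}{16}g(y)$, so $|y-q|<(t+\frac{17}{16})g(y)\le\frac85t\,g(y)$. It follows that $g(q)\ge\frac9{10}g(y)$ and $|y-q|<2t\,g(q)$. Thus $X_t\subset U_{2t}$. Finally, if $q'\in Q$ and $y'\in B(q',t\,g(q'))$, then $g(y')\ge\frac{15}{16}g(q')$, so $y'\in X_{2t}$.
\end{proof}

Let $C^t$ be the nerve of the balls forming $U_t$. Let $R^t=R^t(Q,g)$ be the flag complex with an edge $qq'$ whenever $|q-q'|<t(g(q)+g(q'))$. Then $C^t\subset R^t\subset C^{2t}$. For the second inclusion, the vertex of a simplex with the least value of $g$ lies in all the doubled balls.

\begin{theorem}\label{thm:rips}
Under~\eqref{eq:g}, the image of $\HH_i(R^2)\to\HH_i(R^{16})$ is isomorphic to $\HH_i(X)$, for every $i$ and every coefficient group.
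\end{theorem}
\begin{proof}
We argue as in~\cite{CO}. Identify $\HH_i(C^t)$ with $\HH_i(U_t)$ by the nerve lemma. The inclusions $X\subset U_2$, $U_4\subset X_8\subset U_{16}$ and $U_{32}\subset X_{64}$ then give
\[
\HH_i(X)\to\HH_i(R^2)\xrightarrow{a}\HH_i(X_8)\xrightarrow{b}\HH_i(R^{16})\to\HH_i(X_{64}),
\]
where any two consecutive arrows compose to the map induced by inclusion. By Proposition~\ref{prop:inter}, the first two compose to an isomorphism, and so do the last two. Hence $a$ is onto and $b$ is injective. The image of $ba$ is isomorphic to $\HH_i(X_8)\cong\HH_i(X)$.
\end{proof}

\subsection{Computations for topology inference}

\begin{quote}
\textbf{Algorithm} \textsc{Infer}$(P,s,\mu)$
\begin{enumerate}
\item Compute $\sigma(p)$ for every $p\in P$.
\item Set $(Q,g)=(P,r_1)$. In the \emph{sparse variant}, take $(Q,g)$ from Section~\ref{sec:comp} instead.
\item For $0\le i\le s$, return the image of $\HH_i(R^2(Q,g))\to\HH_i(R^{16}(Q,g))$.
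\end{enumerate}
\end{quote}

\begin{theorem}\label{thm:main}
Let $X\subset\R^k$ be a closed topological $s$-manifold, let $0<\mu\le1$, and let $P\subset X$ be a set of $n$ points that is $\eps$-dense with respect to $\tau_\mu$.
\begin{enumerate}
\item If $\eps\le2^{-15}\mu$, then \textsc{Infer} computes the homology of $X$ in time $O(kn^2)+n^{O(s)}$. Any two closed $s$-manifolds that have $P$ as such a sample are homotopy equivalent.
\item If $\eps\le2^{-19}\mu^3$, the sparse variant is correct as well, and $Q$ is $2^{-20}\mu^2$-sparse with respect to $\lfs_\mu$. For fixed $k$ and $\mu$, its complexes have size $O(|Q|)$ and it takes $O(n^3)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Theorem~\ref{thm:density} with $\eta=1$ gives~\eqref{eq:g}, so Theorem~\ref{thm:rips} applies. Only $(s+1)$-skeleta are needed, which gives the time bound. If $X'$ is a second such manifold, the function $r_1$ and the sets $U_t$ are the same for both. So
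\[
X\subset U_2\subset X'_4\subset U_8\subset X_{16}\subset U_{32}\subset X'_{64}.
\]
The inclusions $X\subset X_{16}$ and $X'_4\subset X'_{64}$ are homotopy equivalences. Hence $X'_4\subset X_{16}$ has a right and a left homotopy inverse, and $X'\simeq X$.

(2) Proposition~\ref{prop:sparse} gives the sparsity, and it gives~\eqref{eq:g} with $\nu$ in place of $\mu$. The neighbors of $q$ in $R^{16}$ lie within $O(g(q))$ of $q$ and are $\Omega(g(q))$ apart. So the degrees are bounded in terms of $k$, and the size and time bounds follow.
\end{proof}

By~\eqref{eq:compare}, part~(1) covers every sample with $d_P\le2^{-15}\mu\,\reach_\mu(X)$ on $X$. It also covers every sample that is $2^{-15}\mu^2$-dense with respect to $\lfs_\mu$.

We can also let the data choose $\mu$. Call $\mu\in\{1,\frac12,\frac14,\dots\}$ \emph{admissible} if the values computed with this $\mu$ satisfy $\sigma(p)\le\mu\operatorname{diam}P$ for all $p$. Since $\sigma(p)\ge6\,d_{P\setminus\{p\}}(p)/\mu$, only finitely many values need to be tried.

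\begin{theorem}\label{thm:free}
Suppose that $\reach_{\mu_0}(X)>0$ for some unknown $\mu_0$. There is $\delta>0$, depending on $X$, such that \textsc{Infer} with the least admissible $\mu$ is correct whenever $d_P\le\delta$ on $X$.
\end{theorem}
\begin{proof}
Let $b=\reach_{\mu_0}(X)$. Fix a power of two $\mu_1\le\mu_0$ with $\mu_1\operatorname{diam}X\le b/1024$. On $X$ the function $\tau_{\mu_1}$ is bounded and is at least $b$. As $\delta\to0$ we have $\operatorname{diam}P\to\operatorname{diam}X$, and Proposition~\ref{prop:small} applies to $\mu_1$ with $\eta\to0$. So $\mu_1$ is admissible for small $\delta$.

The chosen $\mu$ is then at most $\mu_1$. Hence $\tau_\mu\ge b$ and $\sigma(p)\le b/1024$ for all $p$. If also $\delta\le b/4$, then Proposition~\ref{prop:cover} and Theorem~\ref{thm:rips} apply.
\end{proof}

\section{Lower bounds and discussion}

We now show that the dependence on $\mu$ in Theorem~\ref{thm:main}(1) is the best possible. This is so even for smooth manifolds, and with density measured against the global $\mu$-reach.

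\begin{theorem}\label{thm:lower}
Let $1\le s<k$, $0<\mu\le\frac12$ and $\gamma>0$. There are smooth closed $s$-manifolds $X,X'\subset\R^k$, with two components and one component respectively, and a finite set $P\subset X\cap X'$ such that
\[
d_P\le8\mu\,\reach_1(X)\ \text{ on }X,\qquad d_P\le\gamma\,\reach_\mu(X')\ \text{ on }X' .
\]
\end{theorem}
\begin{proof}
We begin in the plane. Let $a=1/(2\mu)\ge1$, and choose an integer $j$ so large that $w=a/j\le\min\{1/32,\gamma/12\}$. Let $X$ consist of the circles of radii $1\pm w$ about the origin, so that $\reach_1(X)=w$. Let $X'$ be the polar curve with radius $f(\varphi)=1+w\cos j\varphi$. Let $P$ consist of its points with $\varphi\in(\pi/j)\mathbb Z$; these lie on $X$. On $X$ we have $d_P\le(1+w)\pi/j<4/j=8\mu w$. On $X'$ we have $d_P<2w+4/j\le6w$.

Let $y\notin X'$ with $y\ne0$, and let $x$ be a nearest point of $X'$. By rotational symmetry, the polar angles of $x$ and $y$ differ by at most $\pi/j$. The vector $(y-x)/|y-x|$ is the unit normal at $x$ pointing to the side that contains $y$. Since $f\ge3/4$ and $|f'|\le a$, the outer normal at $x$ has radial component $f/\sqrt{f^2+f'^2}\ge3/(5a)$. Its inner product with $y/|y|$ is therefore at least
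\[
\frac3{5a}-\frac\pi j=\frac{3/5-\pi w}{a}\ge\frac1{2a}=\mu .
\]
Taking $u=\pm y/|y|$ in~\eqref{eq:grad}, according to the side of $y$, gives $|\nabla(y)|\ge\mu$. So $\reach_\mu(X')\ge1-w\ge\frac12$, which settles the planar case.

For $s\ge2$, rotate the picture. Replace each point $(y_1,y_2)$ by the points $(y_1,(y_2+3)\omega)\in\R^{s+1}$ with $\omega\in S^{s-1}$. For $P$, restrict $\omega$ to a finite set fine enough to keep the strict bounds on $d_P$. A point off the axis has all its nearest points in its own half-plane, so its distance and gradient norm are those of the planar picture. The axis is at distance more than $1$ from both manifolds. Hence the reach bounds persist, and so do the numbers of components.

Finally, embed $\R^{s+1}$ in $\R^k$. A point has the same nearest points as its projection to $\R^{s+1}$. Its gradient norm is $1$ if the projection lies on the manifold. Otherwise its distance and gradient norm are at least those of the projection. So the reach bounds persist again.
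\end{proof}

The theorem has three consequences, each obtained from~\eqref{eq:compare} and $\reach_1\le\reach_\mu$.
\begin{enumerate}
\item With $\gamma=8\mu$, the sample is $8\mu$-dense with respect to $\tau_\mu$ for both manifolds. So the threshold for homology inference lies between $2^{-15}\mu$ and $8\mu$.
\item Since $\mu$ is arbitrary, there is no $\eps>0$ for which $\eps$-density with respect to $\wlfs$ determines the Betti numbers.
\item The number $\delta$ in Theorem~\ref{thm:free} cannot have the form $\eps(\mu_0)\reach_{\mu_0}(X)$, for any algorithm that is not told $\mu_0$ and any positive function $\eps(\cdot)$. To see this, take $8\mu\le\eps(1)$ and $\gamma=\eps(\mu)$.
\end{enumerate}
Nor can the hypothesis of Theorem~\ref{thm:free} be relaxed to positive weak feature size.

\begin{proposition}\label{prop:wfs}
No rule returns the correct number of components on all sufficiently dense samples of every closed $1$-manifold in $\R^2$ of positive weak feature size, even if the required density may depend on the manifold.
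\end{proposition}
\begin{proof}
Suppose there is such a rule. Let $Y_1$ be a smooth convex curve whose top side contains $[-1,1]\times\{0\}$. Given $Y_j$, choose a closed interval $I_j\subset(0,2^{-j})$ to the left of all earlier intervals, such that $I_j\times\{0\}$ misses $P_1,\dots,P_{j-1}$. Place a circle in the interior of the box $I_j\times[0,2^{-j}]$. The union of this circle with $Y_j$ is smooth. So it has a sample $P_j$ with covering radius at most $2^{-j}$ on which the rule answers $2$. We may take the points of $P_j$ in the box to have distinct abscissae. Obtain $Y_{j+1}$ by replacing $I_j\times\{0\}$ with the graph of a smooth function $I_j\to[0,2^{-j}]$ that vanishes near the endpoints and passes through these points.

The limit $Y$ is a simple closed curve, smooth except at the origin. It contains every $P_j$, and the covering radius of $P_j$ in $Y$ tends to $0$. So the rule fails on $Y$.

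It remains to check that critical points do not accumulate on $Y$. They do not at smooth points. Near the origin $Y$ is the graph of a continuous function. A small disc whose interior misses this graph can touch it only along its closed lower semicircle, or only along its closed upper one. Its center is thus critical only if both ends of the horizontal diameter lie on $Y$. One of these ends would be a smooth point of the graph with a vertical tangent, which is impossible.
\end{proof}

\paragraph{Extensions.}
We close with one limitation that is unavoidable and two questions that we leave open.

\textbf{Compacts:} Dey, Dong and Wang ask about general compact sets. Some restriction is necessary there, even when the dimension is known and the reach is positive. Remove a tiny open cap from an $s$-sphere. A very dense sample of what remains is $\eps$-dense with respect to $\lfs$ both for that set and for the whole sphere, and the two differ in $\HH_s$. So smoothness can be dropped, but a boundary cannot be allowed.

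\textbf{Thresholds:} We do not know whether sparsification is possible at density of order $\mu$ rather than $\mu^3$. If density is measured against $\lfs_\mu$ instead of $\tau_\mu$, our results place the inference threshold between the orders $\mu^2$ and $\mu$ and do not determine it. The numerical constants have not been optimized, and with their present values the algorithms are of theoretical interest only.

\appendix
\section{Missing proof}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Since $\tau\le d_X$ on $M_\mu$, the open set $\Omega=\{y:0<d_X(y)<\tau(y)\}$ misses $M_\mu$. By~\eqref{eq:grad}, each $y\in\Omega$ has a vector $u$ with $|u|\le1$ and $\langle u,y-x\rangle\ge\mu\,d_X(y)$ for all $x\in\Pi(y)$. The set $\Pi(y)$ is upper semicontinuous in $y$, so the same $u$ works near $y$ with $\mu/2$ in place of $\mu$. A partition of unity gives a smooth vector field $Z$ on $\Omega$ such that
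\[
|Z(y)|\le1,\qquad\langle Z(y),y-x\rangle\ge d_X(y)/\Lambda\quad\text{for all }x\in\Pi(y).
\]
Along a trajectory of $-Z$, the right derivative of $d_X$ is at most $-1/\Lambda$. So an arc on which $d_X$ drops by $\Delta$ has duration and length at most $\Lambda\Delta$.

Start at $y\in T\setminus X$, and put $D=d_X(y)$. When $d_X$ has fallen to $(1-t)D$, the function $\tau$ has fallen by at most $\mu\Lambda tD=2tD$. Therefore $\tau-d_X\ge\tau(y)-2D>0$ along the whole trajectory. The maximal trajectory has finite duration and length, so it converges to a boundary point of $\Omega$. By the last inequality, that point lies in $X$.

For $t<1$, let $F_t(y)$ be the unique point of the trajectory where $d_X=(1-t)D$, and let $F_1(y)$ be the limit point. For $y\in X$, put $F_t(y)=y$. The two stated formulas hold by construction. At points $(y,t)$ with $y\notin X$ and $t<1$, the map $F$ is continuous, because trajectories depend continuously on their starting points and $d_X$ decreases strictly along them. The bound $|F_t(y)-F_{t'}(y)|\le\Lambda|t-t'|\,d_X(y)$ then gives continuity at $t=1$ and at points of $X$.
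\end{proof}

\end{document}
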